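\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PT}{\widetilde{\mathbb{P}}}
\newcommand{\ET}{\widetilde{\mathbb{E}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the winning probability in the locker problem with empty boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the locker problem, $n$ numbered slips are hidden at random in distinct boxes. Each of $n$ players, who cannot communicate, may open half of the boxes in search of his own slip. When no box is empty, following the cycles of the underlying permutation makes all the players succeed with probability greater than $0.3$. We prove that the winning probability of the best strategy tends to zero whenever the numbers of players and of empty boxes both tend to infinity. For $2n$ boxes, this answers a question left open by Goyal and Saks. The same conclusion holds for the original game of G\'al and Miltersen, in which each player only has to guess the colour of his slip.
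\end{abstract}

\section{Introduction}

\subsection{The locker problem}

One of the best known applications of the cycle structure of random permutations is the locker problem, also called the problem of the $100$ prisoners. Its rules are the following.

A referee hides $n$ slips, numbered from $1$ to $n$, in $n+r$ boxes, uniformly at random and with at most one slip per box. Each of $n$ players then opens at most half of the boxes, choosing every box in view of what he has already seen. The players may agree on a strategy beforehand, but they learn nothing about each other's searches. In the \textbf{finding game}, the team wins if every player finds the slip bearing his number. In the \textbf{colour game}, the slips are coloured red or blue by independent fair coins, and the team wins if every player announces the colour of his own slip. The colour game is the easier one for the team.

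G\'al and Miltersen \cite{GM} introduced the colour game in their study of succinct data structures. For $r=0$, Skyum found that the players should follow the cycles of the permutation: player $a$ opens box $a$, then the box whose number he has just read, and so on. The team wins the finding game unless some cycle is longer than $n/2$, hence with probability tending to $1-\log 2$. Curtin and Warshauer \cite{CW} proved that this is optimal. They compare the game with one in which opened boxes stay open, so that the permutation is revealed block by block, much as in the Feller coupling (see \cite{ABT}).

An empty box points nowhere, and this strategy breaks down when $r$ is large. G\'al and Miltersen asked whether the winning probability is exponentially small when half of the boxes are empty. Goyal and Saks \cite{GS} showed that it is not, with a strategy winning with probability at least $\exp(-n^{1/2+o(1)})$. It remained unknown whether the winning probability tends to zero at all. This question is recorded by Avis and Broadbent \cite[Section 4.1]{AB}, who show that quantum players can always win, and again by Lodato, Shekatkar and Wong \cite{LSW}. Pointer-following strategies with empty boxes were studied by Avis, Devroye and Iwama \cite{ADI}. Recently, Kleiner and Perry \cite{KP} found the exact optimum for one empty box and two inspections. To our knowledge, no upper bound tending to zero was known for arbitrary strategies opening half of the boxes.

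We obtain such a bound in three steps:
\begin{itemize}
\item When many boxes are empty, the game reduces to one in which the slips are independent uniform points of an interval.
\item We remove a few slips at random. A player whose slip has been removed never finds it. We show that such players force the existence of players who behave similarly, whose slips are present, and who do not find them either. As in \cite{CW}, we run several players in turn and leave their boxes open.
\item The removal cannot be detected by players who all leave a common region unexplored. An inclusion--exclusion argument turns this local information into a statement about the original game.
\end{itemize}

\subsection{Notations and main results}

We write $\NN=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. The Lebesgue measure of a set $A$ is $|A|$, and the cardinality of a finite set $S$ is $\#S$. Let $P(n,r)$ and $Q(n,r)$ be the largest winning probabilities in the finding game and in the colour game, so that $P(n,r)\leq Q(n,r)$. Randomized strategies are mixtures of deterministic ones and do not increase these numbers.

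In the \textbf{continuous game}, $m$ randomly coloured slips are placed at independent uniform points $x_1,\dots,x_m$ of $[0,1)$. A strategy consists of a division of $[0,1)$ into finitely many equal intervals, called cells, and of a rule for each player. Player $a$ goes through the cells one after another, each from left to right and at unit speed. He chooses the next cell according to the numbers and colours found in the previous ones, and at time $1/2$ he guesses a colour according to what he has seen. We require that his choices and his guess \emph{ignore his own slip}, and that they be defined whatever he observes. He succeeds if he meets his slip by time $1/2$ or if his guess is right. Let $p_m$ be the supremum, over all strategies, of the probability that all the players succeed.

\begin{theorem}\label{th:1}
As $m\to\infty$, $p_m\longrightarrow 0$.
\end{theorem}

Our main result follows from it.

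\begin{theorem}\label{th:2}
\begin{enumerate}
\item As $\min(n,r)\to\infty$,
\[P(n,r)\leq Q(n,r)\longrightarrow 0.\]
\item For every fixed $r\geq 0$, with the convention $0^0=1$,
\[\liminf_{n\to\infty}P(n,r)\geq (1-\log 2)\,\frac{r!}{r^r}.\]
\end{enumerate}
Thus, in both games, the best winning probability with $n$ players and $r_n$ empty boxes tends to zero if and only if $r_n\to\infty$.
\end{theorem}

The case $r=n$ of the first item answers the question of Goyal and Saks. The second item is an easy variant of the cycle strategy, in the spirit of \cite{ADI}, and is included to show that the first one is sharp.

Section~\ref{sec:2} gathers elementary lemmas and constructs two limit objects. Theorem~\ref{th:1} is proved in Section~\ref{sec:3}, and Theorem~\ref{th:2} is deduced from it in Section~\ref{sec:4}.

\section{Preliminaries}
\label{sec:2}

\subsection{Scans and thinning}

Fix a strategy for the continuous game and put $\varepsilon:=m^{-2/3}$. In the \textbf{thinned game}, each slip is removed independently with probability $\varepsilon$ before play begins. Its label is then called \textbf{absent}, and the other labels are \textbf{present}. Every label keeps its colour, and all $m$ players follow their rules. The game without removal is the \textbf{complete game}. We write $\PP_m$ for the law of the complete game and $\PT_m$ for that of the thinned game.

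Let $U_a(t)$ be the set of points which player $a$ has not reached at time $t$. It has measure $1-t$ and does not depend on slip $a$.

\begin{definition}
A \textbf{scan} examines finitely many disjoint subintervals of $[0,1)$ in turn, each from left to right and at unit speed. Every interval, as well as the decision to stop, is chosen from the contents of the previous intervals and possibly from independent random variables. The \textbf{history} is the record of all this, and the \textbf{remainder} $R$ is the set left unexamined.
\end{definition}

Several players can be run one after another within a single scan, since what has already been examined can be read from the history.

\begin{lemma}\label{lem:scan}
Fix the colours and consider any scan.
\begin{enumerate}
\item Given the history, the slips not found are independent and identically distributed. Each of them, if present, is uniform on $R$.
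\item If the scan covers $[0,1)$, the times at which the present slips are found are independent and uniform on $[0,1)$. For a general scan, the number of slips not found is at least $m|R|-o(m)$ with probability $1-o(1)$, uniformly in the scan.
\item Let $u>0$, and let $\Phi$ be a function of the history, with values in $[0,1]$, which vanishes when $|R|<u$. Then
\[|\EE_m\Phi-\ET_m\Phi|\leq\left((1+\varepsilon^2/u)^m-1\right)^{1/2}\underset{m\to\infty}{\longrightarrow}0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by induction on the number of intervals examined. It shows that the conditional law of the discovery times within the next interval depends only on the length of that interval, on the elapsed time, and on which slips have been found. The discovery times therefore have the same law as for the scan from left to right. Extending a general scan so that it covers $[0,1)$ and applying the Glivenko--Cantelli theorem, we get the second item.

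For the third item, extend the scan in the same way. Then $\Phi$ is a function of the auxiliary randomness and of the $m$ discovery times censored at $1-u$. For one censored time, the density of the thinned law with respect to the complete law is $1-\varepsilon$ on $[0,1-u]$, and $1+\varepsilon(1-u)/u$ on the event that the slip is not found by then. Its second moment is $1+\varepsilon^2(1-u)/u$. We conclude by independence and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:sample}
Fix $K,K'\geq0$. The following two experiments are at total variation distance $o(1)$.
\begin{enumerate}
\item Draw the thinned game, then $K$ uniform absent labels and $K'$ uniform present labels, independently.
\item Draw $K+K'$ distinct uniform labels, declare the first $K$ absent and the other $K'$ present, and thin the remaining labels.
\end{enumerate}
\end{lemma}
\begin{proof}
Repetitions in the first experiment have probability $o(1)$. Apart from them, the two experiments have the same law given the number of absent labels. This number has law $\mathrm{Bin}(m,\varepsilon)$ in one case and $K+\mathrm{Bin}(m-K-K',\varepsilon)$ in the other. These laws are at distance $o(1)$, since $\varepsilon\to0$ and $m\varepsilon\to\infty$.
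\end{proof}

\subsection{Three elementary lemmas}

The first lemma is a standard fact of approximate inclusion--exclusion (see \cite{LN} and \cite{KLS}).

\begin{lemma}\label{lem:ie}
Let $G_0,\dots,G_N$ be events. Suppose that two probability measures $\mu,\mu'$ agree on $G_0\cap\bigcap_{c\in S}G_c$ for every $S\subsetneq[N]$. Then
\[|\mu(G_0\cap\dots\cap G_N)-\mu'(G_0\cap\dots\cap G_N)|\leq 2^{1-N}\mu(G_0).\]
\end{lemma}
\begin{proof}
The function $\one_{G_0}\prod_{c=1}^N(2\cdot\one_{G_c}-1)$ has absolute value $\one_{G_0}$. In its expansion, every term except $2^N\one_{G_0\cap\dots\cap G_N}$ has the same integral under $\mu$ and $\mu'$.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $(\mathcal{X},\lambda)$ be a probability space and let $\rho>0$. A set $A\subset\mathcal{X}^N$ with $\lambda^N(A)\leq\rho^N$ is covered by sets $A_1,\dots,A_N$ such that every section of $A_c$, obtained by fixing all the coordinates except the $c$-th one, has measure at most $\rho$.
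\end{lemma}
\begin{proof}
Let $f_c$ be the integral of $\one_A$ over the last $N-c$ coordinates, and put
\[A_c:=\{f_{c-1}\leq\rho^{N-c+1},\ f_c\geq\rho^{N-c}\}.\]
These sets cover $A$, because $f_0\leq\rho^N$ and $f_N=1$ on $A$. Markov's inequality bounds their sections.
\end{proof}

In a probability space, say that a set $A$ is \textbf{$\beta$-isolated} from a family of sets if there is a measurable function $0\leq f\leq\one_A$ such that $\int f>\beta$, and $\int_{A'}f<\beta^2/2$ for every $A'$ in the family.

\begin{lemma}\label{lem:isolated}
In any family of sets, at most $2/\beta^2$ members are $\beta$-isolated from the other members.
\end{lemma}
\begin{proof}
If $d$ members are isolated, with functions $f_1,\dots,f_d$, then
\[d^2\beta^2\leq\int(f_1+\dots+f_d)^2\leq d+d^2\beta^2/2.\qedhere\]
\end{proof}

\subsection{Two limit objects}
\label{sec:limit}

We pass to the limit by sampling, as in the theory of graph limits (see \cite{DJ}). Consider a sequence of strategies with $m\to\infty$, and let $\TT:=\mathbb{Q}\cap[0,1/2]$. A player is \textbf{alive} at time $t<1/2$ if he has not met his slip by then. He is alive at time $1/2$ if he has not met it and moreover his guess is wrong. The team wins exactly when nobody is alive at time $1/2$.

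Draw independent uniform present labels $\ell_i$, $i\in\NN$. In the thinned game, draw also independent uniform absent labels, indexed by a second copy $\NN'=\{1',2',\dots\}$ of $\NN$. (This is possible with probability $1-o(1)$; otherwise choose them arbitrarily.) Let $I$ be the index set, equal to $\NN$ or $\NN\cup\NN'$, and let $s(i,t)$ be the indicator that player $\ell_i$ is alive at time $t$. Put
\[\mathcal{X}:=\{0,1\}^{I\times\TT},\qquad V_i(t):=\{z\in\mathcal{X}:\ z(i,t)=1\},\]
and let $\lambda$ be the image of Lebesgue measure under the map $x\mapsto(\one_{x\in U_{\ell_i}(t)})_{i,t}$. Finally, let $q_1,q_2,\dots$ be the images of independent uniform points of $[0,1)$. We call them \textbf{probes}.

The triple $(\lambda,s,(q_c)_{c\geq1})$ takes values in a compact metrizable space. Along a subsequence it converges in distribution in both games. We denote the limit laws by $\PP$ for the complete game and $\PT$ for the thinned game. Since the sets $V_i(t)$ are both open and closed, the following properties pass to the limit.
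\begin{itemize}
\item Given $(\lambda,s)$, the probes are independent with law $\lambda$.
\item $\lambda(V_i(t))=1-t$, and $V_i(t)$ decreases with $t$ up to $\lambda$-null sets.
\item $s(i,t)$ is non-increasing in $t$. For $i\in\NN$ and $t<1/2$, it has mean $1-t$.
\item The laws are invariant under finite permutations of $\NN$ and of $\NN'$.
\item $s(k',t)=1$ for $t<1/2$. The variables $s(k',1/2)$ are fair coins, independent of each other and of everything else, because nobody sees the colour of an absent slip.
\end{itemize}

\begin{definition}
Let $S\subset\NN$ be finite. A pair $(i,t)\in\NN\times\TT$ is \textbf{alive} if $s(i,t)=1$. It \textbf{avoids} $S$ if it is alive and $q_c\in V_i(t)$ for all $c\in S$. We denote by $\mathcal{G}_c$ the $\sigma$-field generated by the events $\{(i,t)\text{ avoids }S\}$ with $c\in S$.
\end{definition}

\begin{remark}
If $(i,t)$ and $(j,t')$ both avoid $\{c\}$, then $\lambda(V_i(t)\cap V_j(t'))$ is almost surely the limiting frequency of the indices $c'$ such that both pairs avoid $\{c,c'\}$. So this number can be read from $\mathcal{G}_c$, by the same formula under $\PP$ and $\PT$.
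\end{remark}

\begin{proposition}\label{prop:local}
For every $c$, the laws $\PP$ and $\PT$ agree on $\mathcal{G}_c$.
\end{proposition}
\begin{proof}
It suffices to consider a finite intersection of generating events. Such an event is open and closed, so we compare its probabilities for finite $m$. Fix the colours. At a cost $o(1)$, the finitely many labels involved can be taken uniform on $[m]$ in both games. Run the corresponding players, up to the times involved, within one scan.

After integration over the probes, the indicator of the event becomes a function of the history, which is the same in both games. This function is at most $|R|$, because probe $c$ must fall in $R$. By Lemma~\ref{lem:scan}, the contributions of $\{|R|\geq u\}$ to the two probabilities differ by $o(1)$. The contributions of $\{|R|<u\}$ are at most $u$, and $u>0$ is arbitrary.
\end{proof}

\section{Proof of Theorem 1}
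\label{sec:3}

\subsection{The thinned game}

\subsubsection{A large deviation bound}

Here $m$ is finite and the colours are regarded as constants. A \textbf{stopping rule} gives each player $a$ a stopping time $T_a$, with values in a finite set, and a flag $F_a\in\{0,1\}$. Both are determined by what he has seen up to time $T_a$, his own slip excluded. We write $U_a:=U_a(T_a)$. A \textbf{witness} is a present label $a$ such that $F_a=1$ and $x_a\in U_a$.

\begin{proposition}\label{prop:ld}
Let $\gamma,u\in(0,1)$. There is $\kappa>0$ with the following property. For every large enough $K$ there is $\delta>0$ such that, for all large enough $m$ and uniformly in the strategy, the colours and the stopping rule,
\[\PT_m\left(\sum_{k=1}^KF_{e_k}\geq\gamma K,\quad\Big|\bigcap_{k=1}^KU_{e_k}\Big|\geq u^K,\quad\#\{\text{witnesses}\}\leq\delta m\right)\leq\mathrm{e}^{-\kappa K},\]
where $e_1,\dots,e_K$ are independent uniform absent labels.
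\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sample}, we may choose distinct labels $e_1,\dots,e_K$ first, declare them absent, and thin the others. Fix $\eta\in(0,1/4)$ such that $2(4\eta)^\gamma\leq u/4$, and put
\[J:=\left\lfloor\frac{K\log2}{\log(2/\eta)}\right\rfloor,\qquad w:=(u/2)^K,\qquad\delta:=2^{-K-2}w.\]
Start a scan by running each player $e_k$ up to time $T_{e_k}$. Let $\mathcal{F}_0$ be the history and $R_0=\bigcap_kU_{e_k}$ the remainder. The first two conditions in the statement define an event $A\in\mathcal{F}_0$.

On $A$, we continue the scan with $J$ tests. Let $\mathcal{F}_l$ and $R_l$ be the history and the remainder after $l$ tests. Let $L_l$ be the set of labels, other than the $e_k$, whose slips have not been found at that point. In the next test we choose $a$ uniformly in $L_l$ and run player $a$ up to time $T_a$, but we interrupt him if the measure of the remainder is about to fall below $(\eta/2)|R_l|$. The test is \emph{positive} if he is not interrupted, has $F_a=1$, and does not meet his slip. If $L_l$ is empty, nothing is done and the test is negative. On $A$ we have
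\begin{equation}\label{eq:remainder}
|R_l|\geq(\eta/2)^J|R_0|\geq w\qquad(0\leq l\leq J).
\end{equation}

Let $g(x)$ be the proportion of absent labels $a$, including the $e_k$, such that $F_a=1$ and $x\in U_a$. Let $\bar g_l$ be the mean of $g$ over $R_l$, and let $g_l:=\ET_m[\bar g_l\mid\mathcal{F}_l]$.

\medskip
\noindent\underline{Step 1: $g_l$ is rarely small.}
Given the configuration of slips, $\{e_1,\dots,e_K\}$ is a uniform $K$-subset of the absent labels. If $A$ holds and $x\in R_0$, then at least $\gamma K$ of its elements are counted by $g(x)$. Hence
\[\ET_m\big[\one_A\,|R_0\cap\{g\leq4\eta\}|\big]\leq2^K(4\eta)^{\gamma K}\leq(u/4)^K.\]
On the event $A\cap\{g_l<2\eta\}\in\mathcal{F}_l$, Markov's inequality and \eqref{eq:remainder} give
\[\ET_m\big[\,|R_l\cap\{g\leq4\eta\}|\ \big|\ \mathcal{F}_l\big]\geq|R_l|/2\geq w/2.\]
Since $R_l\subset R_0$, we obtain
\begin{equation}\label{eq:gl}
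\PT_m(A,\ g_l<2\eta)\leq2^{1-K}.
\end{equation}

\noindent\underline{Step 2: some test is positive.}
Let $\pi_l$ be the probability, given $\mathcal{F}_l$, that test $l+1$ is positive. Put $\varphi_a:=F_a|U_a\cap R_l|/|R_l|$. Let $a\in L_l$. By Lemma~\ref{lem:scan}, given $\mathcal{F}_l$, slip $a$ is independent of $(F_a,U_a)$, and it is either absent or uniform on $R_l$. Player $a$ is interrupted only if $|U_a\cap R_l|<(\eta/2)|R_l|$. Therefore, if $M\subset L_l$ denotes the set of absent labels other than the $e_k$,
\[\pi_l+\frac\eta2\geq\frac1{\#L_l}\sum_{a\in L_l}\ET_m[\varphi_a\mid\mathcal{F}_l]=\frac{\ET_m\left[\sum_{a\in M}\varphi_a\mid\mathcal{F}_l\right]}{\ET_m[\#M\mid\mathcal{F}_l]}.\]
The equality uses the same independence, and the fact that all the labels of $L_l$ have the same conditional probability of being absent.

Now $\#M/(m\varepsilon)\to1$ in $L^1$, and $\left|\sum_{a\in M}\varphi_a-\bar g_l\,\#M\right|\leq K$. So the last ratio differs from $g_l$ by a quantity which tends to zero in probability, uniformly. With \eqref{eq:gl}, this gives
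\[\PT_m\Big(A,\ \min_{l<J}\pi_l<\eta\Big)\leq J2^{1-K}+o(1).\]
The probability that all the tests are negative while all the $\pi_l$ are at least $\eta$ is at most $(1-\eta)^J$.

\medskip
\noindent\underline{Step 3: conclusion.}
The label chosen in a positive test is either absent or a witness. Outside an event of probability $o(1)$, there are at most $\delta m$ absent labels, and on $A$ we have $\#L_l\geq wm/2$ for all $l$, by \eqref{eq:remainder} and Lemma~\ref{lem:scan}. Given the configuration and the past, the tested label is uniform in $L_l$. So the probability that $A$ holds, that there are at most $\delta m$ witnesses and that some test is positive is at most $4J\delta/w+o(1)=J2^{-K}+o(1)$.

Altogether, the probability in the statement is at most $3J2^{-K}+(1-\eta)^J+o(1)$. Since $J/K$ tends to a positive constant depending only on $\gamma$ and $u$, the result follows.
\end{proof}

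\subsubsection{Absent and present labels}

We return to the limit objects. For $N\geq1$ and $t\in\TT$, define the set of \textbf{blocking} tuples
\[B_N(t):=\mathcal{X}^N\setminus\bigcup_{i\in\NN,\ s(i,t)=1}V_i(t)^N.\]
Thus $(q_1,\dots,q_N)\in B_N(t)$ exactly when no pair $(i,t)$ avoids $[N]$.

We use the Aldous--Hoover theorem (\cite{Al}, \cite[Chapter 7]{Ka}) in the following form. Let $(Z_{k,j})$ be an infinite array with values in a Polish space, whose law is invariant under finite permutations of $k$ and, separately, of $j$. Then, on an extension of the probability space, $Z_{k,j}=f(\alpha,\xi_k,\zeta_j,\omega_{k,j})$ almost surely, where $f$ is measurable and all the arguments are independent and uniform on $[0,1]$.

\begin{proposition}\label{prop:absent}
$\PT$-almost surely, $\lambda^N(B_N(t)\cap V_{k'}(t)^N)=0$ for all $N$, $t$ and $k$.
\end{proposition}
\begin{proof}
Fix $N$ and $t>0$, the case $t=0$ being trivial. Let $E_0$ be the event that $(q_1,\dots,q_N)$ belongs to $B_N(t)$ and to $V_{k'}(t)^N$ for some $k$. Suppose that $\PT(E_0)>0$. We build a stopping rule which contradicts Proposition~\ref{prop:ld}. It will stop a player before he uses up a certain region, which he locates by means of further probes.

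Put $\chi_k:=s(k',t)\prod_{c\leq N}\one_{q_c\in V_{k'}(t)}$. By de Finetti's theorem and the last property listed in Section~\ref{sec:limit}, the sequence $(\chi_k)$ has positive density almost surely on $E_0$. Apply the Aldous--Hoover theorem to
\[Z_{k,j}:=\Big(\one_{E_0},\ \chi_k,\ (\one_{q_j\in V_{k'}(t')})_{t'\in\TT}\Big),\qquad k\geq1,\ j>N.\]
Almost surely, $\one_{E_0}$ is a function of $\alpha$ and $\chi_k$ is a function of $(\alpha,\xi_k)$. For fixed $\alpha$, write $\chi_k=\chi(\xi_k)$, and let $v(\xi,\zeta,t')$ be the probability that $q_j\in V_{k'}(t')$ given $\xi_k=\xi$ and $\zeta_j=\zeta$. Up to null sets, $v$ is non-increasing in $t'$. By the law of large numbers, almost surely, for all $K$ and $t_1,\dots,t_K\in\TT$,
\begin{equation}\label{eq:lln}
\lambda\Big(\bigcap_{k\leq K}V_{k'}(t_k)\Big)=\int_0^1\prod_{k\leq K}v(\xi_k,\zeta,t_k)\,\mathrm{d}\zeta.
\end{equation}
In particular $\int_0^1v(\xi,\zeta,t')\,\mathrm{d}\zeta=1-t'$ for almost every $\xi$.

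It follows that there are constants $\gamma,u\in(0,1/4)$ and an event $E_1\subset E_0$ of positive probability, determined by $\alpha$, on which the set
\[\Gamma:=\{(\xi,\zeta):\ \chi(\xi)=1,\ v(\xi,\zeta,t)\geq4u\}\]
has measure at least $4\gamma$. Let $\kappa$ be given by Proposition~\ref{prop:ld} for these constants. Only now, choose $\theta>0$ such that
\begin{equation}\label{eq:theta}
15\theta\leq\gamma\qquad\text{and}\qquad1-14\theta>\mathrm{e}^{-\kappa}.
\end{equation}

\noindent\underline{Step 1: the region.}
Fix $\alpha$ in $E_1$. Take a fine dyadic partition of $[0,1]$. By Lebesgue's density theorem, the pairs $(\xi,\zeta)$ such that the section $\Gamma_\xi$ fills a proportion at least $1-\theta/2$ of the interval containing $\zeta$ form a set of measure at least $3\gamma$. Averaging over the intervals, we find a dyadic interval $D$ and a set $\Xi$ with $|\Xi|\geq3\gamma$ such that $|\Gamma_\xi\cap D|\geq(1-\theta/2)|D|$ for all $\xi\in\Xi$. Define
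\[h(\xi,t'):=\frac1{|D|}\int_D\Big(1-\frac{v(\xi,\zeta,t')}{4u}\Big)^+\mathrm{d}\zeta.\]
For $\xi\in\Xi$ we have $\chi(\xi)=1$ and $h(\xi,t)\leq\theta/2$. For almost every $\xi$, the function $h(\xi,\cdot)$ vanishes at $0$ and is Lipschitz with constant $1/(4u|D|)$. Choose a finite grid in $\TT$, from $0$ to $t$, with mesh at most $4u|D|\theta$.

\medskip
\noindent\underline{Step 2: the stopping rule.}
Cut $D$ into $d$ equal dyadic intervals $D_1,\dots,D_d$. Take $d$ disjoint groups of $L$ probes each, all with indices larger than $N$. Let $\hat v_{k,p}(t')$ be the proportion of the probes of group $p$ lying in $V_{k'}(t')$, and put
\[\hat h_k(t'):=\frac1d\sum_{p=1}^d\Big(1-\frac{\hat v_{k,p}(t')}{4u}\Big)^+.\]
Call $k$ \emph{accurate} if $|\hat h_k(t')-h(\xi_k,t')|\leq\theta/2$ at all grid times $t'$.

Condition on the event, of positive probability, that $\zeta_j\in D_p$ for every $p$ and every probe $j$ of group $p$. As $L\to\infty$, $\hat v_{k,p}(t')$ converges in probability to the mean of $v(\xi_k,\cdot,t')$ over $D_p$. As $d\to\infty$, the step function formed by these means converges to $v(\xi_k,\cdot,t')$ in $L^1(D)$. So for suitable $d$ and $L$, the conditional probability that $k$ is inaccurate is at most $\theta/2$.

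There are countably many choices for $D$, the grid, $d$ and $L$. We fix one which works for a set of $\alpha$ in $E_1$ of positive measure. Let $\mathcal{H}$ be the $\sigma$-field generated by $\alpha$ and the variables $\zeta_j$ of the $dL$ probes. By Markov's inequality, there is an event $E_2\in\mathcal{H}$ with $E_2\subset E_1$ and $\PT(E_2)>0$, on which
\[\PT(k\text{ is inaccurate}\mid\mathcal{H})\leq\theta.\]
Let $T_k$ be the first grid time at which $\hat h_k>\theta$, or $T_k:=t$ if there is none. Put $F_k:=0$ in the first case and $F_k:=\chi_k$ in the second. Given $\mathcal{H}$, the triples $(\xi_k,T_k,F_k)$ are independent and identically distributed. Define
\[A_K:=\Big\{\sum_{k\leq K}F_k\geq\gamma K,\quad\lambda\Big(\bigcap_{k\leq K}V_{k'}(T_k)\Big)>u^K\Big\}.\]

\noindent\underline{Step 3: lower bound.}
In this step we work on $E_2$, conditionally on $\mathcal{H}$. If $k$ is accurate and $\xi_k\in\Xi$, then $F_k=1$. Hence $F_k=1$ with probability at least $3\gamma-\theta$.

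If $k$ is accurate, then $h(\xi_k,\cdot)\leq3\theta/2$ at the grid time preceding $T_k$, so $h(\xi_k,T_k)\leq3\theta$. Then $v(\xi_k,\zeta,T_k)<2u$ on at most a proportion $6\theta$ of $D$. Thus the probability that $v(\xi_k,\zeta,T_k)<2u$ has mean at most $7\theta$ over $\zeta\in D$. It is therefore at most $14\theta$ on a set $D'\subset D$ with $|D'|\geq|D|/2$.

For $\zeta\in D'$, let $H_\zeta$ be the event that $v(\xi_k,\zeta,T_k)\geq2u$ for all $k\leq K$ and that $\sum_{k\leq K}F_k\geq\gamma K$. Given the first condition, the $F_k$ are independent with mean at least $3\gamma-15\theta\geq2\gamma$. So $H_\zeta$ has probability at least $\frac12(1-14\theta)^K$ once $K$ is large in terms of $\gamma$. Put
\[Y:=|\{\zeta\in D':\ H_\zeta\text{ holds}\}|,\qquad y_K:=\frac{|D|}8(1-14\theta)^K.\]
Then $Y\leq1$ and $Y$ has mean at least $2y_K$, so $Y\geq y_K$ with probability at least $y_K$. When this happens, \eqref{eq:lln} gives
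\[\lambda\Big(\bigcap_{k\leq K}V_{k'}(T_k)\Big)\geq y_K(2u)^K.\]
This exceeds $u^K$ for large $K$, since $14\theta<1/2$. Consequently, for large $K$,
\begin{equation}\label{eq:lower}
\PT(E_0\cap A_K)\geq\PT(E_2)\,\frac{|D|}8\,(1-14\theta)^K.
\end{equation}

\noindent\underline{Step 4: upper bound.}
For finite $m$, fix the colours and the positions of the probes. The formulas of Step 2 then define a stopping rule for all $m$ players. A player is flagged when his estimate $\hat h$ stays at most $\theta$ up to time $t$, he has reached none of the first $N$ probes by then, and, if $t=1/2$, his guess is wrong. In particular, if $\ell_i$ is a witness then $(i,t)$ avoids $[N]$.

For every integer $n_0$, the event $E_0\cap A_K$ is contained in the open event
\[A_K\cap\{\text{no pair }(i,t)\text{ with }i\leq n_0\text{ avoids }[N]\}.\]
By Proposition~\ref{prop:ld}, its probability under $\PT_m$ is at most $\mathrm{e}^{-\kappa K}+(1-\delta)^{n_0}$ for large $m$. Using the portmanteau theorem and then letting $n_0\to\infty$, we get $\PT(E_0\cap A_K)\leq\mathrm{e}^{-\kappa K}$. By \eqref{eq:theta}, this contradicts \eqref{eq:lower} for large $K$.
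\end{proof}

The next consequence is the only property of the thinned game that we shall use.

\begin{proposition}\label{prop:present}
$\PT$-almost surely, for all $N$, all $t<t'$ in $\TT$ and all $i\in\NN$ with $s(i,t)=1$,
\[\lambda^N\big(B_N(t')\cap V_i(t)^N\big)\leq2\sqrt{N(t'-t)}.\]
\end{proposition}
\begin{proof}
Fix $N,t,t',i$ and put $\beta:=2\sqrt{N(t'-t)}$. By Proposition~\ref{prop:absent}, for every $k$,
\[\lambda^N\big(B_N(t')\cap V_{k'}(t)^N\big)\leq\lambda^N\big(V_{k'}(t)^N\setminus V_{k'}(t')^N\big)\leq N(t'-t)<\beta^2/2.\]
So if the conclusion fails, then for every $K$ the following event $O_K$ holds: $s(i,t)=1$, and $V_i(t)^N$ is $\beta$-isolated from the sets $V_{k'}(t)^N$, $k\leq K$. The function $f$ in the definition of isolation can be taken constant on the atoms generated by these $K+1$ sets. Hence $O_K$ is open.

We bound $\PT_m(O_K)$ in the second experiment of Lemma~\ref{lem:sample}. Write $a:=\ell_i$ and $x:=x_a$, and remove slip $a$. After this, the $K+1$ sampled labels are all absent and play symmetric roles, and $x$ is an independent uniform point. The removal does not change $U_a(t)$. For each of the $K$ other labels $e$, it does not change whether $x\in U_e(t)$, and it does not change $U_e(t)$ when $x\in U_e(t)$.

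Consider, after the removal, the family of the sets $U_e(t)^N$, where $e$ ranges over those of the $K+1$ labels for which $x\in U_e(t)$. If $O_K$ holds, then the set with label $a$ belongs to this family and is $\beta$-isolated from the other members. By symmetry and Lemma~\ref{lem:isolated}, this has probability at most $2/(\beta^2(K+1))$. The same bound holds for $\PT(O_K)$, and we let $K\to\infty$.
\end{proof}

\subsection{The complete game}

Suppose that Theorem~\ref{th:1} is false. Build the limit objects from a sequence of strategies whose winning probabilities are bounded away from zero. The event
\[W:=\{s(i,1/2)=0\text{ for all }i\in\NN\}\]
is closed, so $\PP(W)>0$. Proposition~\ref{prop:local} does not apply to $W$ directly, since a few players may together explore the whole interval.

Let $t^*$ be the supremum of the times $t$ at which some pair $(i,t)$ is alive. Almost surely on $W$ it is not attained, because $\PP(s(i,t)=1,\ s(i,t')=0)=t'-t$ for $t<t'<1/2$. We distinguish two cases, according to whether or not the sets left unexplored by the last players alive overlap some fixed set in more than half of it.

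\subsubsection{Large overlaps}

\begin{proposition}\label{prop:overlap}
Let $j\in\NN$, $t_0\in\TT$ and $\beta>(1-t_0)/2$. Call a pair $(i,t)$ \emph{close} if it is alive and $\lambda(V_i(t)\cap V_j(t_0))\geq\beta$. Let $E$ be the event that $W$ holds, that $(j,t_0)$ is alive, and that there are close pairs at times arbitrarily near $t^*$. Then $\PP(E)=0$.
\end{proposition}
\begin{proof}
Fix $N\geq2$ and $M\geq1$, and consider the grid of multiples of $1/(2M)$ in $[0,1/2]$. For $S\subset[N]$, let $t(S)$ be the last grid time at which some pair avoids $S$. It exists almost surely, as time $0$ qualifies. Let $i(S)$ be the least $i$, if there is one, such that $(i,t(S))$ is close and avoids $S$. With $S_c:=[N]\setminus\{c\}$, define
\begin{align*}
G_0&:=\{(j,t_0)\text{ avoids }[N]\},\\
G_c&:=\big\{t(S_c)<1/2,\ \ i(S_c)\text{ exists},\ \ (i(S_c),t(S_c))\text{ avoids }[N]\big\}\qquad(1\leq c\leq N),
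\end{align*}
and $G:=G_0\cap\dots\cap G_N$. Testing each sample point against the optimum for the other points is a device familiar from the sampling lemma of \cite{GW}.

We have $G_0\in\mathcal{G}_{c'}$ for every $c'\in[N]$. By the remark preceding Proposition~\ref{prop:local}, we also have $G_0\cap G_c\in\mathcal{G}_{c'}$ whenever $c'\in S_c$. So Proposition~\ref{prop:local} provides the hypothesis of Lemma~\ref{lem:ie}, and
\begin{equation}\label{eq:compare}
|\PP(G)-\PT(G)|\leq2^{1-N}\PP(G_0)\leq2\Big(\frac{1-t_0}2\Big)^N.
\end{equation}

\noindent\underline{Under $\PP$.}
On $E$, let $t$ be the last grid time at which some pair is alive. Then $t<t^*\leq1/2$. Closeness is inherited by earlier times, so there is a least $i$ such that $(i,t)$ is close. This pair is determined by $(\lambda,s)$. If $q_1,\dots,q_N$ all fall in $V_i(t)\cap V_j(t_0)$, then $(i(S_c),t(S_c))=(i,t)$ for every $c$, and $G$ holds. Hence
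\begin{equation}\label{eq:complete}
\PP(G)\geq\PP(E)\,\beta^N.
\end{equation}

\noindent\underline{Under $\PT$.}
Condition on $(\lambda,s)$ and put $\rho:=(2N/M)^{1/(2N)}$. For every alive pair $(i,t)$ with $t<1/2$ in the grid, Proposition~\ref{prop:present} shows that
\[A(i,t):=B_N\Big(t+\frac1{2M}\Big)\cap V_i(t)^N\]
has measure at most $\rho^N$. Cover it by sets $A_1(i,t),\dots,A_N(i,t)$ as in Lemma~\ref{lem:fibres}.

On $G$, each pair $(i(S_c),t(S_c))$ avoids $[N]$, and so it equals $(i,t):=(i([N]),t([N]))$. By the definition of $t([N])$, the tuple $(q_1,\dots,q_N)$ lies in $A(i,t)$. It therefore lies in $A_c(i(S_c),t(S_c))$ for some $c$. But the pair $(i(S_c),t(S_c))$ does not depend on $q_c$. Integrating over $q_c$ first, we obtain
\begin{equation}\label{eq:thinned}
\PT(G)\leq N\rho.
\end{equation}

Combine \eqref{eq:compare}, \eqref{eq:complete} and \eqref{eq:thinned}, and let $M\to\infty$. This gives $\PP(E)\beta^N\leq2((1-t_0)/2)^N$ for every $N\geq2$, hence $\PP(E)=0$.
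\end{proof}

\subsubsection{Small overlaps and end of the proof}

Apply Proposition~\ref{prop:overlap} to all $j$, all $t_0$ and all rational $\beta>(1-t_0)/2$. Almost surely on $W$, for every alive pair $(j,t_0)$ and every sequence of alive pairs $(i_l,t_l)$ with $t_l\to t^*$,
\begin{equation}\label{eq:small}
\limsup_{l\to\infty}\lambda\big(V_{i_l}(t_l)\cap V_j(t_0)\big)\leq\frac12\,\lambda(V_j(t_0)).
\end{equation}
Taking $t_0=0$ gives $1-t^*\leq1/2$, so that $t^*=1/2$.

Fix times $t_l<1/2$ in $\TT$ increasing to $1/2$. On $W$, let $i_l$ be the least index alive at time $t_l$, and put $A_l:=V_{i_l}(t_l)$ and $f_l:=\one_{A_l}-1/2$. In $L^2(\lambda)$,
\[\langle f_k,f_l\rangle=\lambda(A_k\cap A_l)-\frac12\lambda(A_k)-\frac12\Big(\frac12-t_l\Big).\]
By \eqref{eq:small}, $\limsup_l\langle f_k,f_l\rangle\leq0$ for every $k$. Thus any weak limit point $f$ of $(f_l)$ satisfies $\langle f_k,f\rangle\leq0$ for all $k$, and then $\|f\|^2\leq0$. So $\one_{A_l}$ converges weakly to the constant $1/2$.

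Let $H$ be the event that both of the following hold.
\begin{enumerate}
\item[(a)] No pair $(i,1/2)$ avoids $\{1\}$.
\item[(b)] For every rational $\eta>0$, the constant $1/2$ lies in the closed convex hull, in $L^2(\lambda)$, of the functions $\one_{V_i(t)}$ such that $(i,t)$ avoids $\{1\}$ and $1/2-\eta\leq t<1/2$.
\end{enumerate}
The distance from $1/2$ to a finite convex combination of such functions is determined by the numbers $\lambda(V_i(t)\cap V_j(t'))$, for pairs avoiding $\{1\}$. Hence $H\in\mathcal{G}_1$.

On $W$, condition (a) holds. By Fatou's lemma, given $(\lambda,s)$, the probe $q_1$ lies in infinitely many of the $A_l$ with probability at least $1/2$. In that case (b) holds, by Mazur's lemma applied to the corresponding subsequence. By Proposition~\ref{prop:local},
\[\PT(H)=\PP(H)\geq\frac12\,\PP(W)>0.\]

Under $\PT$, take the inner product of the functions in (b) with the indicator of $B_1(1/2)$. Proposition~\ref{prop:present} with $N=1$ shows that (b) implies $\frac12\lambda(B_1(1/2))\leq2\sqrt\eta$ for every $\eta$, that is, $\lambda(B_1(1/2))=0$. On the other hand, (a) says that $q_1\in B_1(1/2)$. Since $q_1$ has law $\lambda$ given $(\lambda,s)$, we get $\PT(H)=0$. This contradiction proves Theorem~\ref{th:1}.\qed

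\begin{remark}
The proof uses compactness and gives no rate of decay for $p_m$. The fraction $1/2$ is matched against the factor $2^{-N}$ of Lemma~\ref{lem:ie}. Our results cover all smaller fractions a fortiori, but we make no claim when the players may open more than half of the boxes.
\end{remark}

\section{Proof of Theorem 2}
\label{sec:4}

\subsection{Many empty boxes}

Fix $m\leq n$ and $\eta\in(0,1/2)$, and put $b:=m+r$. We show that
\begin{equation}\label{eq:reduction}
Q(n,r)\leq p_m+\frac{m^2}b+\frac m{4\eta^2b}+m^2\eta.
\end{equation}
The first item of Theorem~\ref{th:2} then follows from Theorem~\ref{th:1}, by letting successively $\min(n,r)\to\infty$, $\eta\to0$ and $m\to\infty$.

Take a deterministic strategy for the colour game, in which each player opens exactly $\lfloor(n+r)/2\rfloor$ distinct boxes. Call a box \emph{free} if it contains none of the slips $m+1,\dots,n$. There are $b$ free boxes. Let $L_a$ be the number of them opened by player $a$. Whatever his rule, the contents he sees form a sample without replacement. So $L_a$ is hypergeometric, with mean at most $b/2$ and variance at most $b/4$. By Chebyshev's inequality, $L_a>(1/2+\eta)b$ with probability at most $1/(4\eta^2b)$.

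For each value of the positions and colours of the slips $m+1,\dots,n$, we define a strategy for the continuous game. Identify the free boxes with $b$ cells. Player $a\leq m$ simulates his original rule, treating his own slip as if it were not there. He goes through a cell whenever the rule opens a free box, the contents of the other boxes being known. When the rule stops, he goes through the remaining cells in order. At time $1/2$, he makes the guess which the rule would make if no further slip were found in the free boxes. In situations for which the original rule is not defined, he acts arbitrarily.

With probability at least $1-m^2/b$, the points $x_1,\dots,x_m$ lie in distinct cells. Conditionally on this, they define a uniform placement in the free boxes, and we couple the two games accordingly. By Lemma~\ref{lem:scan}, the probability that some player meets some slip at a time in $(1/2,1/2+\eta]$ is at most $m^2\eta$.

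Suppose that the cells are distinct, that no such meeting occurs, and that $L_a\leq(1/2+\eta)b$ for all $a\leq m$. A player who finds his slip in the original game then meets it by time $1/2$ in the continuous game. A player who does not find it makes the same guess in both games. Hence a win in the original game implies a win in the continuous game, which proves \eqref{eq:reduction}.

\subsection{A bounded number of empty boxes}

The players agree on a uniformly random map $\phi:[n+r]\to\{n+1,\dots,n+r\}$, and read an empty box $y$ as if it contained the number $\phi(y)$. (For $r=0$ there is nothing to choose.) With probability $r!/r^r$, the $r$ empty boxes receive distinct numbers. Conditionally on this, the contents of the boxes form a uniform permutation of $[n+r]$. The cycle strategy then wins whenever this permutation has no cycle longer than $(n+r)/2$. Therefore
\[P(n,r)\geq\frac{r!}{r^r}\Big(1-\sum_{(n+r)/2<l\leq n+r}\frac1l\Big)\underset{n\to\infty}{\longrightarrow}(1-\log2)\,\frac{r!}{r^r},\]
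which is the second item of Theorem~\ref{th:2}.\qed

\end{document}
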